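# THE GENUS OF CURVES ON NOETHER–LEFSCHETZ SURFACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We extend the genus bounds of Xu and Coskun–Riedl from the very general surface of degree $d\ge5$ in $\mathbb P^3$ to the Noether–Lefschetz locus. For every component of this locus not contained in a fixed proper Zariski closed set, all curves on the very general member satisfy $2g-2\ge(d-5+1/d)\deg C$. The bound holds whenever the Gorenstein ideal of the Hodge class vanishes in degree $d-3$. On every other reduced component, the same ideal supplies equations for the rational curves.

## 1. INTRODUCTION

A projective variety is algebraically hyperbolic, in the sense of Demailly, if there is an $\epsilon>0$ such that $2g-2\ge\epsilon\deg C$ for every integral curve $C$ on it, where $g$ is the geometric genus. The best explicit inequalities of this kind come from deforming the curve together with the variety. After work of Clemens [Cl] and Ein [E], Xu [X] proved that $2g-2>(d-5)\deg C$ on a very general surface of degree $d\ge5$ in $\mathbb P^3$. Coskun and Riedl [CR] improved this to
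$$2g-2\ \ge\ \Big(d-5+\frac1d\Big)\deg C.\tag{$*$}$$
Algebraic hyperbolicity has now been decided for all very general complete intersections [S].

Chiantini and Lopez [CL] asked what happens on the very general surface in a component of the Noether–Lefschetz locus. Using focal loci, they treated surfaces containing a curve that lies on a surface of degree $s\le d-4$, and obtained the coefficient $d-s-5$ outside two curves. A typical component has no such auxiliary surface. It also has only about $2d^2$ parameters, against $d^3/6$ for the full family, so most of the deformations used for $(*)$ are unavailable. We show that $(*)$ survives nevertheless.

We work over $\mathbb C$, with $d\ge5$. Let $A=\mathbb C[x_0,\dots,x_3]$, let $U\subset A_d$ be the set of equations $F$ of smooth surfaces $S_F$, and let $\mathcal H\to U$ be the bundle of primitive second cohomology. The pairs $(F,\lambda)$, with $\lambda\neq0$ a primitive integral class of type $(1,1)$, form a countable union of algebraic subvarieties of $\mathcal H$, each finite over $U$ [CDK]. A *Noether–Lefschetz component* is the image $\Sigma\subset U$ of one of their irreducible components $\widetilde\Sigma$. Every irreducible component of the locus of surfaces with Picard number at least two arises in this way. Since $\lambda$ imposes $p_g=\binom{d-1}3$ equations,
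$$\dim\Sigma\ \ge\ \dim U-p_g=2d^2+2.$$

Let $J$ be the Jacobian ideal of $F$. Griffiths' residues identify the primitive $(1,1)$ cohomology with $(A/J)_{2d-4}$. Multiplication into the socle $(A/J)_{4d-8}$ then turns $\lambda$ into a linear form on $A_{2d-4}$. Define an ideal $E=E(\lambda)$ by
$$E_j=\{P\in A_j:\ \lambda(P\cdot A_{2d-4-j})=0\}.$$
It contains $J$, and $R=A/E$ is Gorenstein with socle in degree $2d-4$. The space $E_d$ is the Zariski tangent space to the locus where $\lambda$ remains of type $(1,1)$ (see [G], [V1], [V3, Chapters 5 and 6]).

**Definition (1.1).** A component is *reduced* if $T_F\Sigma=E_d$ at a general point $(F,\lambda)$ of $\widetilde\Sigma$. It is *regular* if $E_{d-3}=0$ at some point of $\widetilde\Sigma$, hence at a general one.

Our main result is the following.

**Theorem (1.2).** *For each $d\ge5$ there is a proper Zariski closed subset $Z\subset U$ such that every Noether–Lefschetz component $\Sigma\not\subset Z$ is regular, and every integral curve on its very general member satisfies $(*)$.*

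There are infinitely many such components, and their union is dense in the classical topology [CHM]. The second assertion comes from a criterion which can be checked, for a given component, by computing the rank of one matrix.

**Theorem (1.3).** *Every integral curve on the very general member of a regular component satisfies $(*)$. In particular this surface is algebraically hyperbolic.*

The degree $d-3$ in the criterion cannot be lowered (Remark (3.2)). When the criterion fails, the forms responsible for the failure locate the curves of small genus.

**Theorem (1.4).** *Let $S$ be the very general member of a reduced component, and let $C\subset S$ be an integral curve violating $(*)$. Then:*

*(i) $2g-2\ge(d-5-2\dim E_{d-3})\deg C$;*

*(ii) if $j\le d-3$ and some form in $E_j$ does not vanish on $C$, then $2g-2\ge(d-3-j)\deg C$;*

*(iii) if $g=0$, or if $g=1$ and $C$ is not planar, then every form in $E_{d-3}$ vanishes on $C$.*

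Thus the rational curves of $S$ all lie on one surface of degree at most $d-3$, determined by the Hodge class, and their total degree is at most $d(d-3)$.

These results should be compared with the recent theorem of Guo, Hou and Xie [GHX, Theorem 1.1], which builds on work of OpenAI on Vojta's conjecture: *a smooth projective surface of general type has finitely many rational and elliptic curves, and every entire curve lies in one of them.* They deduce that a Zariski general surface of degree $d\ge5$ is Kobayashi hyperbolic, which settles the qualitative question for components outside a proper closed set. However, $(*)$ cannot come from an inequality valid on all surfaces, because it fails for infinitely many curves on a Fermat surface (Remark (3.5)). Combining their theorem with ours gives an explicit answer for each reduced component.

**Corollary (1.5).** *Let $S$ be the very general member of a reduced component, and let $P$ be a nonzero form of least degree $a$ in $E$.*

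*(i) If $a\ge d-2$, then $S$ is Kobayashi hyperbolic.*

*(ii) If $a\le d-4$, every entire curve in $S$ lies in $\{P=0\}$.*

*(iii) If $a=d-3$, every entire curve in $S$ lies in $\{P=0\}$ or in a plane curve of genus one.*

Only this corollary uses [GHX]. We do not treat the non-reduced components, which all lie in $Z$. Nor do we decide whether $(*)$ holds, with finitely many exceptions, on the components that are not regular.

The proofs use the characteristic map of [CL], in the form given to it by kernel bundles in [E], [V2] and [CR]. The new step is a duality (Proposition (2.5)). It converts the deformations of the surface that Xu's argument misses into linear syzygies of $E_{d-2}$. To pass from Theorem (1.3) to Theorem (1.2) we use an Ax–Schanuel theorem, following the approach of Baldi, Klingler and Ullmo [BKU] to the components of excess dimension.

## 2. SOME FACTS ABOUT THE CHARACTERISTIC MAP

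Let $C\subset S=S_F$ be an integral curve of degree $h$, and let $f:\widetilde C\to S$ be its normalization. All sheaves in this section live on $\widetilde C$, and $\mathcal O(1)=f^*\mathcal O_{\mathbb P^3}(1)$. Let $N$ and $N'$ be the quotients of $f^*T_S$ and $f^*T_{\mathbb P^3}$ by the saturation of $T_{\widetilde C}$. There is an exact sequence of vector bundles
$$0\to N\to N'\xrightarrow{\ \pi\ }\mathcal O(d)\to0,$$
with $\pi$ induced by $dF$. Taking the determinant of $f^*T_S$ gives
$$N(d-4)\subset K_{\widetilde C},\qquad\text{so}\qquad 2g-2\ge(d-4)h+\deg N.\tag{1}$$

**Proposition (2.1).** *Let $\Sigma\subset U$ be an irreducible subvariety and let $F\in\Sigma$ be very general. For every integral curve $C\subset S_F$ and every $G\in T_F\Sigma$, the section $f^*G$ of $\mathcal O(d)$ lifts to $N'$.*

*Proof:* The maps from smooth curves to the surfaces of $\Sigma$ are parametrized by countably many smooth irreducible varieties $B_i\to\Sigma$. Remove from $\Sigma$ its singular locus and the closures of the images of the non-dominant $B_i$. For each dominant $B_i$, remove a proper closed set outside which $B_i\to\Sigma$ is smooth. If $F$ is in the complement, $f$ deforms to first order with the surface $F+\varepsilon G=0$. The resulting section of $N'$ maps to $-f^*G$. ∎

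For the rest of this section we fix such a point $F$ and a homogeneous ideal $E\supset J$ with $E_d\subset T_F\Sigma$. **We assume that $C$ violates $(*)$.** By (1),
$$\deg N<-h+h/d.\tag{2}$$
In particular $H^0(N)=0$, so the lifts in Proposition (2.1) are unique. They define the *characteristic map*
$$\chi:E_d\otimes\mathcal O\to N',$$
and $\pi\circ\chi$ is evaluation. If $v$ is a linear vector field, then $v(F)\in J_d$, and by uniqueness $\chi(v(F))$ is the image of $v$ in $N'$. As these fields generate $T_{\mathbb P^3}$, the map $\chi$ is surjective. Set
$$M=\ker\big(A_1\otimes\mathcal O\to\mathcal O(1)\big),\qquad M_E=\ker\big(E_d\otimes\mathcal O\to\mathcal O(d)\big).$$
Then $\chi(M_E)=N$. The bundle $M$ has rank three, with $\det M=\mathcal O(-1)$ and $M^*=f^*T_{\mathbb P^3}(-1)$. We will often use that a subsheaf of a trivial bundle has degree at most zero.

The next lemma is the scroll argument of [CR].

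**Lemma (2.2).** *For every rank two subbundle $K\subset M$ we have $\deg N<-h-\deg K$.*

*Proof:* If $C$ is a line, then $\deg N=2-d<-1$ and $\deg K\le0$, so the claim holds. Suppose $C$ is not a line. The quotient $(A_1\otimes\mathcal O)/K$ defines a ruled surface over $\widetilde C$ with a map to $\mathbb P^3$. The pulled back hyperplane class $H$ is nef, and $H^2=-\deg K$. The further quotient $\mathcal O(1)$ defines a section $\sigma$ which maps to $\mathbb P^3$ by $f$, so $H\cdot\sigma=h$.

The ruled surface does not map into $S$, because $S$ is not covered by lines and $C$ is not a line. Hence $F$ cuts on it a divisor of class $dH$ containing $\sigma$. Therefore $h\le dH^2=-d\deg K$, and we conclude by (2). ∎

Write $M\cdot E_{d-1}\subset M_E$ for the image of $M\otimes E_{d-1}$ under multiplication.

**Proposition (2.3).** *The map $\chi$ vanishes on $M\cdot E_{d-1}$. Hence $N$ is a quotient of $M_E/M\cdot E_{d-1}$.*

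*Proof:* Otherwise multiplication by some $Q\in E_{d-1}$, followed by $\chi$, is a nonzero map $M\to N$. Its kernel $K$ is a rank two subbundle, and $\deg N\ge\deg M/K=-h-\deg K$. This contradicts Lemma (2.2). ∎

**Proposition (2.4).** *Let $P\in E_j$, with $j\le d-1$, be a form not vanishing on $C$. Then $h^0(N(j-1))\ge1$. If $C$ is not planar, then $h^0(N(j-1))\ge2$.*

*Proof:* The kernel of $A_{d-j}\otimes\mathcal O\to\mathcal O(d-j)$ is $M\cdot A_{d-j-1}$. By Proposition (2.3), the map $G\mapsto\chi(GP)$ therefore factors through $\mathcal O(d-j)$. This gives a section $\xi$ of $N'(j-d)$ with $\pi(\xi)=f^*P$. The formula
$$u\longmapsto P\,u-\pi(u)\,\xi$$
defines a map $N'\to N(j)$. It is nonzero, since on $N$ it is multiplication by $P$.

Composing with $f^*T_{\mathbb P^3}\to N'$ and twisting, we get a nonzero map $M^*\to N(j-1)$. Its image is a globally generated line bundle, which proves the first assertion. If $h^0(N(j-1))=1$, the image is trivial. Dualizing gives a nonzero section of $M$, that is, a linear form vanishing on $C$. ∎

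So far the Gorenstein property has not been used. For a graded $A$-module $B$, let $H_i(B)_j$ be the homology sheaf at $\bigwedge^iM\otimes B_{j-i}$ of the Koszul complex
$$0\to\textstyle\bigwedge^3M\otimes B_{j-3}\to\bigwedge^2M\otimes B_{j-2}\to M\otimes B_{j-1}\to\mathcal O\otimes B_j\to0 .$$

**Proposition (2.5).** *Suppose that $R=A/E$ is Gorenstein with socle in degree $2d-4$. Then the line bundle $L=N^{-1}(-1)$ injects into the homology $H_1(E)_{d-1}$ of the complex*
$$\textstyle\bigwedge^2M\otimes E_{d-3}\to M\otimes E_{d-2}\to\mathcal O\otimes E_{d-1}.\tag{3}$$

*Proof:* For $B=A$, each fibre of the Koszul complex is a graded piece of the Koszul complex of three independent linear forms. So $H_i(A)_j=0$ for $i>0$, and $H_0(A)_j=\mathcal O(j)$ for $j\ge0$. The sequence $0\to E\to A\to R\to0$ then gives
$$H_1(R)_d\cong M_E/M\cdot E_{d-1},\qquad H_2(R)_{d-1}\cong H_1(E)_{d-1}.$$
It also gives $H_0(R)_d=0$, since $E_d\supset J_d$ has no base points.

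By Proposition (2.3), $N^{-1}$ injects into the dual of $H_1(R)_d$. The sheaf $H_1(R)_d$ is the homology of
$$\textstyle\bigwedge^2M\otimes R_{d-2}\to M\otimes R_{d-1}\to\mathcal O\otimes R_d.$$
The last map is surjective, hence locally split. So the dual of the homology is the homology of the dual complex.

Now $R_j^*\cong R_{2d-4-j}$, compatibly with multiplication, and $(\bigwedge^iM)^*\cong(\bigwedge^{3-i}M)(1)$. Up to signs, the dual complex is therefore the twist by $\mathcal O(1)$ of
$$\textstyle\bigwedge^3M\otimes R_{d-4}\to\bigwedge^2M\otimes R_{d-3}\to M\otimes R_{d-2}.$$
Thus $N^{-1}$ injects into $H_2(R)_{d-1}\otimes\mathcal O(1)\cong H_1(E)_{d-1}\otimes\mathcal O(1)$. ∎

## 3. THE GENUS OF CURVES VIA THE IDEAL OF THE HODGE CLASS

On a reduced component, Section 2 applies with $E=E(\lambda)$ to any curve violating $(*)$. Since $\deg N=-h-\deg L$, a lower bound for the genus amounts to an upper bound for $\deg L$, which we read off from (3). Afterwards we show that the components which are not regular are not Zariski dense.

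*Proof of Theorem (1.3):* Let $(F,\lambda)\in\widetilde\Sigma$ be very general. From $E_{d-3}=0$ we get $E_{d-4}=0$, so $\dim R_d=\dim R_{d-4}=p_g$. As $T_F\Sigma\subset E_d$ and $\operatorname{codim}\Sigma\le p_g$, the component is reduced.

Suppose that $C$ violates $(*)$. By Proposition (2.5),
$$L\subset\ker\big(M\otimes E_{d-2}\to\mathcal O\otimes E_{d-1}\big).$$
Let $K\subset M$ be the saturation of the image of the induced map $L\otimes E_{d-2}^*\to M$. Then $K\ne0$, and $L$ lies in the kernel of the multiplication
$$\mu:K\otimes A_{d-2}\to\mathcal O\otimes A_{d-1}.$$

If $K$ has rank one, then $\mu$ is injective because $A$ is a domain. This is impossible.

If $K$ has rank two, then $\ker\mu\cong\bigwedge^2K\otimes A_{d-3}$, by the Koszul complex of two independent linear forms. Hence $\deg L\le\deg K$, that is, $\deg N\ge-h-\deg K$. This contradicts Lemma (2.2).

If $K$ has rank three, then $L^{\oplus3}$ injects into $M$. Hence $\deg L\le-h/3$ and $\deg N\ge-h+h/3$. This contradicts (2). ∎

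**(3.1)** *Remark.* The determinants of $d\times d$ matrices of linear forms are dense in a regular component. Indeed, the cokernel of a general such matrix is a line bundle on the surface, which gives a class $\lambda\neq0$. The tangent space to the family is $I_d$, where $I$ is the ideal of minors of size $d-1$. From $I_d\subset E_d$ we get $I\subset E$. By [GN], $A/I$ is Gorenstein with socle in degree $2d-4$, so $I=E$ and $E_{d-2}=0$. Thus $(*)$ holds on the very general linear determinantal surface of every degree $d\ge5$.

*Proof of Theorem (1.4):* For (i), put $e=\dim E_{d-3}$, and let $\mathcal I$ be the image of the first map in (3). The source of that map has degree $-2eh$ and is contained in a trivial bundle. Its kernel therefore has degree at most zero, and $\deg\mathcal I\ge-2eh$. The inverse image of $L$ in $M\otimes E_{d-2}$ is also contained in a trivial bundle, so $\deg L+\deg\mathcal I\le0$. Hence $\deg N\ge-(1+2e)h$, and (1) gives (i).

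In the situation of (ii), Proposition (2.4) gives $\deg N\ge-(j-1)h$, and we apply (1) again.

For (iii), suppose that some $P\in E_{d-3}$ does not vanish on $C$. By (1) we have $g\ge h^0(N(d-4))$. By Proposition (2.4) this number is at least one, and at least two if $C$ is not planar. ∎

*Proof of Corollary (1.5):* Rational and elliptic curves violate $(*)$. If $a\ge d-2$ there are none, by Theorem (1.3). If $a\le d-4$ they lie in $\{P=0\}$, by Theorem (1.4)(ii). If $a=d-3$ we use Theorem (1.4)(iii). The assertions now follow from [GHX, Theorem 1.1], together with Brody's theorem for (i). ∎

**(3.2)** *Remark.* The condition $E_{d-4}=0$ does not imply hyperbolicity. Let $d\equiv3,5\pmod 6$, and let $D$ be a general rational curve of degree $h=(d^2-2d+3)/6$, so that $(d-4)h+1=p_g$. Since $D$ has maximal rank [H], the restriction $A_{d-4}\to H^0(\mathcal O_D(d-4))$ is bijective. The ideal sheaf of $D$ is then $(d-3)$-regular. So the smooth surfaces of degree $d$ containing such a curve form a nonempty family of codimension $dh+1-4h=p_g$.

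For the primitive part of the class of $D$, the space $E_d$ is the kernel of
$$A_d\to H^1(N_{D/S})\to H^2(\mathcal O_S).$$
The first map is surjective, because $A_d$ surjects onto $H^0(\mathcal O_D(d))$ and $H^1(N_{D/\mathbb P^3})=0$. The second is dual to the restriction above. Hence the family is dense in a reduced component with $E_{d-4}=0$, all of whose members contain a rational curve.

For Theorem (1.2) we need the following form of the Ax–Schanuel theorem.

**Theorem (3.3)** ([BCFN, Theorem A]). *Let $G$ be a connected semisimple complex algebraic group. Let $\mathcal P\to X$ be an algebraic principal $G$-bundle over a smooth irreducible variety, with a flat algebraic connection whose monodromy is Zariski dense in $G$. Let $V\subset\mathcal P$ be an algebraic subvariety, and let $\mathcal V\subset V$ be an irreducible analytic germ contained in a horizontal leaf. If*
$$\dim V<\dim\mathcal V+\dim G,$$
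*then the image of $\mathcal V$ lies in an irreducible subvariety of $X$ on whose smooth locus the monodromy is not Zariski dense.*

Let $q$ be the intersection form on $\mathcal H$. The monodromy of $\mathcal H$ is Zariski dense in the orthogonal group [B]. So, for $F$ outside a countable union of proper subvarieties of $U$, the derived Mumford–Tate group of $\mathcal H_F$ is $\mathrm{SO}(\mathcal H_F)$. We call such an $F$ *Hodge generic*.

**Lemma (3.4).** *Let $W\subset U$ be an irreducible subvariety of dimension greater than $16$ which contains a Hodge generic point. Then the connected algebraic monodromy group of $\mathcal H$ on the smooth locus of $W$ is the whole special orthogonal group.*

*Proof:* The very general point of $W$ is Hodge generic. By André's theorem [A, Theorem 1], the connected monodromy group is normal in the derived Mumford–Tate group of that point. The latter group is almost simple, so we only have to exclude finite monodromy.

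If the monodromy is finite, the period map is constant on $W$, by the theorem of the fixed part. By the infinitesimal Torelli theorem, the kernel of the differential of the period map on $U$ is $J_d$, which has dimension $16$. This contradicts $\dim W>16$. ∎

*Proof of Theorem (1.2):* By Theorem (1.3), it is enough to show that the components which are not regular are not Zariski dense in $U$. Put $n=\dim U$.

The Hodge subbundle $\mathcal F^1\subset\mathcal H$ has corank $p_g$. The definition of $E(\lambda)$ makes sense for every $\lambda\in\mathcal F^1$, through its image in $\mathcal F^1/\mathcal F^2\cong(A/J)_{2d-4}$. Let
$$\mathcal B=\{(F,\lambda)\in\mathcal F^1:\ E(\lambda)_{d-3}\ne0\}.$$
This set is Zariski closed and stable under scaling of $\lambda$.

It is not all of $\mathcal F^1$. Indeed, for the Fermat surface, $A/J$ is the cohomology ring of $(\mathbb P^{d-2})^4$. By the hard Lefschetz theorem, multiplication by $\lambda=(x_0+\dots+x_3)^{2d-4}$ is injective on $(A/J)_{d-3}=A_{d-3}$. Therefore
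$$\operatorname{codim}(\mathcal B,\mathcal H)\ge p_g+1.\tag{4}$$

Consider the Zariski closure of the union of all the $\widetilde\Sigma$ contained in $\mathcal B$. We must show that none of its irreducible components dominates $U$. Suppose that a component $Y$ does.

The $\widetilde\Sigma$ contained in $Y$ are Zariski dense in $Y$. Each is horizontal for the Gauss–Manin connection and has dimension at least $n-p_g$. The dimension of the space of horizontal vectors in $T_yY$ is upper semicontinuous for the Zariski topology on the smooth locus of $Y$. So its generic value $k$ satisfies $k\ge n-p_g$. Moreover $q$ does not vanish identically on $Y$, since it is negative on each $\widetilde\Sigma$ by the Hodge index theorem.

Choose a very general point $y=(F,\lambda)\in Y$. Then $c=q(\lambda)\ne0$, and $F$ is Hodge generic because $Y$ dominates $U$. In a local flat trivialization, the projection $Y\to\mathcal H_F$ has constant rank near $y$. Its fibre through $y$ is a horizontal germ $\Gamma\subset\mathcal B$ of dimension $k$.

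Let $G=\mathrm{SO}(\mathcal H_F)$. Consider the bundle of isometries $\varphi:\mathcal H_F\to\mathcal H_{F'}$, for $F'\in U$, and let $\mathcal P$ be its connected component through the identity. It is a flat principal $G$-bundle, with Zariski dense monodromy, over an étale cover $X\to U$ of degree at most two. The map $\varphi\mapsto\varphi(\lambda)$ is a smooth morphism from $\mathcal P$ to the hypersurface $\{q=c\}$ of $\mathcal H$. Let $V\subset\mathcal P$ be the inverse image of $\mathcal B$.

As $\mathcal B$ is stable under scaling and $c\ne0$, no component of $\mathcal B$ lies in $\{q=c\}$. So (4) gives
$$\dim V\ \le\ n+\dim G-p_g-1\ <\ k+\dim G.$$
Parallel transport along the image of $\Gamma$ in $U$ defines a $k$-dimensional germ $\mathcal V$ in the horizontal leaf through the identity. It lies in $V$, since $\Gamma\subset\mathcal B$.

By Theorem (3.3), the image of $\Gamma$ lies in an irreducible subvariety $W\subset U$ whose connected monodromy group is smaller than $G$. But $F\in W$ and $\dim W\ge k\ge2d^2+2>16$. This contradicts Lemma (3.4). ∎

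**(3.5)** *Remark.* For $d\ge10$, infinitely many curves on the Fermat surface violate $(*)$. We use modular curves, as in [ACG]. For an odd prime $p$, the modular curve of $\Gamma(2)\cap\Gamma_0(p)$ has two natural maps $u,v$ of degree $p+1$ to $X(2)=\mathbb P^1$, whose cusps we place at $0,-1,\infty$. They are unramified away from the cusps, and at each cusp one of them is unramified. The point
$$[\,u(1+v):1+v:-v(1+u):-(1+u)\,]$$
has coordinates adding up to zero. It defines a map of degree at least $2p$ which meets the coordinate planes only at cusps.

Extracting $d$-th roots gives a cover, say of degree $m$, which maps to the Fermat surface with degree at least $2pm/d$. The cover is unramified away from the cusps, so it has $2g-2\le m(p+1)$. The images are infinitely many distinct curves $C$, and they satisfy
$$2g-2\le\frac d2\Big(1+\frac1p\Big)\deg C.$$
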